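\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assum}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\Ree}{\operatorname{Re}}

\title{A short proof of the Marchenko--Pastur approximation for block correlation matrices of high-dimensional time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
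\maketitle

\begin{abstract}
We study the sample block correlation matrix of $M$ independent stationary Gaussian time series, computed from $N$ windows of length $L$, when $M,L,N\to\infty$ and $ML/N\to c_\star\in(0,\infty)$. Loubaton and Mestre proved that its eigenvalue distribution converges to a Marchenko--Pastur law, and they bounded the three error terms that separate a linear spectral statistic from its limit. We give a short proof of their theorem. One entrywise estimate in the Fourier basis controls the block normalization, and one stability inequality, obtained by expanding a square, controls both deterministic approximations. The argument also removes a bias term, the restriction $L=\mathcal O(N^\beta)$ with $\beta<4/5$, and the compact support condition on the test function.
\end{abstract}

\section{Introduction}

\subsection{Problem addressed and motivation}

Let $y_m=(y_{m,t})_{t\in\Z}$, $m\ge1$, be centered stationary complex time series. Their autocovariances $r_m$ and spectral densities $\mathcal S_m$ are related by
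\[
r_m(k)=\E[y_{m,t+k}\,\overline{y_{m,t}}]=\int_0^1\mathcal S_m(\nu)e^{2i\pi k\nu}\,d\nu .
\]
Let $W_m$ be the $L\times N$ Hankel matrix with entries $N^{-1/2}y_{m,l+j-1}$, and stack $W_1,\dots,W_M$ into an $ML\times N$ matrix $W$. The diagonal blocks of $WW^*$ and their expectations are
\[
\widehat R_m=W_mW_m^*,\qquad R_m=\big(r_m(l-l')\big)_{1\le l,l'\le L}.
\]
With $\widehat B=\diag(\widehat R_1,\dots,\widehat R_M)$, the sample block correlation matrix is
\[
\widehat R_{\rm corr}=\widehat B^{-1/2}\,WW^*\,\widehat B^{-1/2}.
\]
We will see that $\widehat B$ is invertible outside an event of exponentially small probability. The value given to $\widehat R_{\rm corr}$ on that event plays no role. We write $\hat\mu_N$ for the empirical eigenvalue distribution of $\widehat R_{\rm corr}$, and $\widehat\phi_N=\int\phi\,d\hat\mu_N$.

Statistics of this form are candidates for testing whether the $M$ series are independent. To calibrate such a test, one needs their behavior under independence when $c_N=ML/N$ is not small. Loubaton and Mestre \cite{LM} showed that $\widehat\phi_N$ is then close to $\int\phi\,d\mu_{mp,c_N}$, where $\mu_{mp,c}$ is the Marchenko--Pastur law of ratio $c$, and they estimated the error. The purpose of this paper is to prove their theorem by a much shorter argument.

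\subsection{On the literature}

For independent observations and $L=1$, the Marchenko--Pastur limit is due to Jiang \cite{Jiang}. Block correlation matrices of independent observations are studied in \cite{BHXZ}. The block-Hankel matrix $WW^*$ was analyzed in \cite{L16} for white noises and in \cite{LM17} for general spectral densities. A frequency domain counterpart of our problem is treated in \cite{LR,LRV}.

The closest work is \cite{LM}, which contains the only proof of the full theorem that we know of. It approximates the $\widehat R_m$ by Toeplitz matrices, expands their inverse square roots, and truncates the linear term so as to make it Lipschitz. It then compares deterministic equivalents through series of iterated operators taken from \cite{LM17}. Finally, it uses Szeg\H{o} polynomials together with uniform versions of the Wiener--L\'evy theorem and of Baxter's lemma. None of these steps is needed here, and no result of \cite{LM,LM17} is invoked.

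We do keep several ideas from these papers. The splitting of the error into three terms, the matrix $\mathcal E$ of Section \ref{sec:mp}, and the observation that $\Tr\mathcal E=0$ come from \cite{LM}. Expanding to first order in the estimated normalization is the approach of \cite{LR,LM}. The variance computation of Section \ref{sec:mean} is a compact form of one in \cite{LM17}.

We also use standard ideas from the theory of the matrix Dyson equation. Solving it by iteration goes back to \cite{HRS}, and the Stieltjes representation of the solution is in \cite{AEK}. Showing that an expected resolvent nearly solves it is the method of \cite{HT}; see also \cite{PS}. Stability and continuity estimates for this equation can be found in \cite{AEK,AEKN,HT,Mai}. Our Proposition \ref{prop:stab} is a variant of the familiar Cauchy--Schwarz argument on imaginary parts, arranged so that the residual need not be small in operator norm. Lastly, embedding in a circulant matrix is a classical way to bound the norm of a Toeplitz or Hankel matrix; see for instance \cite{Meckes}.

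\subsection{Assumptions}

The hypotheses are those of \cite{LM}.

\begin{assum}\label{as:1}
The series $y_m$ are independent, stationary, centered and circularly symmetric Gaussian.
\end{assum}
\begin{assum}\label{as:2}
$M,L,N\to\infty$, $c_N\to c_\star\in(0,\infty)$, and $L=\mathcal O(N^\beta)$ for some $\beta\in(0,1)$.
\end{assum}
\begin{assum}\label{as:3}
$0<s_{\min}\le\mathcal S_m(\nu)\le s_{\max}<\infty$ for all $m$ and $\nu$.
\end{assum}
\begin{assum}\label{as:4}
$\sup_M\sum_{k\in\Z}\big(\frac1M\sum_{m=1}^M|r_m(k)|^2\big)^{1/2}<\infty$.
\end{assum}
\begin{assum}\label{as:5}
$\sup_m\sum_{k\in\Z}(1+|k|)^{\gamma_0}|r_m(k)|<\infty$ for some $\gamma_0>0$.
\end{assum}

By Assumption \ref{as:3}, the covariance matrix of any stretch of consecutive samples of $y_m$ has its spectrum in $[s_{\min},s_{\max}]$. By Assumption \ref{as:2}, $L/N$ is of order $1/M$, and $M$ grows at least like a constant times $N^{1-\beta}$.

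\subsection{Main result}

Two quantities are inserted between $\widehat\phi_N$ and its limit. The first uses the exact normalization $B=\diag(R_1,\dots,R_M)$. Put
\[
X=B^{-1/2}W,
\]
let $\bar\mu_N$ be the empirical eigenvalue distribution of $XX^*$, and let $\overline\phi_N=\int\phi\,d\bar\mu_N$. The second quantity is deterministic and requires the following operators.

\begin{defn}
Let $d_K(\nu)=(1,e^{2i\pi\nu},\dots,e^{2i\pi(K-1)\nu})^T$ and $a_K(\nu)=K^{-1/2}d_K(\nu)$. For a square matrix $Y$ of size $K'$, set
\[
\Psi^{(m)}_K(Y)=\int_0^1\mathcal S_m(\nu)\,a_{K'}(\nu)^*Ya_{K'}(\nu)\;d_K(\nu)d_K(\nu)^*\,d\nu .
\]
For $Y$ of size $N$, let $\Psi(Y)=\diag\big(\Psi_L^{(m)}(Y)\big)_{m\le M}$. For $Y$ of size $ML$, with $L\times L$ diagonal blocks $Y_{m,m}$, let $\overline\Psi(Y)=\frac1M\sum_m\Psi^{(m)}_N(Y_{m,m})$.
\end{defn}

Let $\mathcal S_K(\R^+)$ be the set of Stieltjes transforms $\int(\lambda-z)^{-1}d\boldsymbol\mu(\lambda)$ of positive $K\times K$ matrix measures $\boldsymbol\mu$ on $\R^+$ with total mass $I$. The canonical equations are, for $z\in\C^+$,
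\begin{equation}\label{eq:canon}
\begin{aligned}
T(z)&=-\frac1z\Big(I+B^{-1/2}\,\Psi\big(\widetilde T(z)^T\big)B^{-1/2}\Big)^{-1},\\
\widetilde T(z)&=-\frac1z\Big(I+c_N\overline\Psi\big(B^{-1/2}T(z)B^{-1/2}\big)^T\Big)^{-1}.
\end{aligned}
\end{equation}
We will check that they have exactly one solution in $\mathcal S_{ML}(\R^+)\times\mathcal S_N(\R^+)$. We denote by $\mu_N$ the probability measure with Stieltjes transform $\frac1{ML}\Tr T$.

\begin{defn}[stochastic domination, as in \cite{LR,LM}]
We write $\xi_N\prec\zeta_N$ if for every $\epsilon>0$ there is $\gamma>0$ such that $\mathbb P(\xi_N>N^\epsilon\zeta_N)<\exp(-N^\gamma)$ for all large $N$. When further indices are present, the bound is required uniformly in them.
\end{defn}

\begin{theorem}\label{thm:main}
Under Assumptions \ref{as:1}--\ref{as:5}, $\hat\mu_N$ converges weakly to $\mu_{mp,c_\star}$ almost surely. Moreover, if $\phi$ is smooth on an open set containing $[0,\infty)$, then
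\begin{enumerate}[label=(\roman*)]
\item $\displaystyle|\widehat\phi_N-\overline\phi_N|\prec\frac1M$;
\item $\displaystyle\Big|\overline\phi_N-\int\phi\,d\mu_N\Big|\prec\max\Big(\frac1{M\sqrt L},\frac1{M^2}\Big)$;
\item $\displaystyle\Big|\int\phi\,d\mu_N-\int\phi\,d\mu_{mp,c_N}\Big|\le\frac{\kappa}{L^{2\min(\gamma_0,1)}}$, with $\kappa$ independent of $N$.
\end{enumerate}
\end{theorem}

\begin{remark}
This contains the main theorem of \cite{LM}. There, the bound in (i) is $\max(M^{-1},L^{-\gamma_0})$, item (ii) requires $\beta<4/5$, and the exponent in (iii) is $2\min(\gamma,1)$ for $\gamma<\gamma_0$, $\gamma\neq1$. Items (ii) and (iii) are stated there for compactly supported $\phi$.
\end{remark}

\subsection{Outline of the proof of Theorem \ref{thm:main}}

\begin{enumerate}[label=(\alph*)]
\item Section \ref{sec:prelim} bounds $\|X\|$ and shows that, in the Fourier basis, each row of $\widehat R_m-R_m$ has $\ell^1$ norm $\prec M^{-1/2}$.
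\item Section \ref{sec:norm} proves (i) by Taylor's formula. The row bound handles the quadratic remainder and, together with Gaussian concentration, the linear term.
\item Section \ref{sec:bar} rewrites \eqref{eq:canon} as one Dyson equation and proves a stability inequality for it. Applied to an expected resolvent, this inequality gives (ii).
\item Section \ref{sec:mp} applies the same inequality to the Marchenko--Pastur solution and obtains (iii).
\end{enumerate}

\subsection{Notations and standard tools}

The letter $\kappa$ stands for positive constants that depend only on $\phi$ and on the constants in the assumptions. For $z\in\C^+$ we always write $v=\Imm z$, and $C(z)$ stands for a bound of the form $\kappa(1+|z|+1/v)^\kappa$. Both may change from line to line. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$, and $\Imm A=(A-A^*)/2i$. We put $\xi^\circ=\xi-\E\xi$. By a union bound, $\prec$ is preserved by products of two factors and by sums or maxima of polynomially many terms. It also absorbs powers of $\log N$. We take $\phi$ real, which is no restriction.

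We work with the Hermitian matrix
\[
H=\begin{pmatrix}0&X\\X^*&0\end{pmatrix}\qquad\text{of size } n=ML+N .
\]
For matrices of this size, $\tr=\frac1n\Tr$ and $\|A\|_2=(\tr A^*A)^{1/2}$.

The samples in $W$ are a linear image, with norm at most $\sqrt{s_{\max}}$, of a standard complex Gaussian vector $x\in\C^{M(N+L-1)}$. Each sample occurs at most $L$ times in $W$. Thus $X$ is linear in $x$, and
\begin{equation}\label{eq:lin}
\|X\|_F^2\le\frac{s_{\max}}{s_{\min}}\,\frac LN\,\|x\|^2\le\frac\kappa M\|x\|^2 .
\end{equation}
Gaussian concentration \cite{AGZ,PS} states that a $1$-Lipschitz function $g$ of $x$ satisfies $\mathbb P(|g^\circ|>t)\le\kappa e^{-t^2/\kappa}$. The Hanson--Wright inequality \cite{RV} implies that $\mathbb P(|(x^*Kx)^\circ|>t\|K\|_F)\le\kappa e^{-t/\kappa}$ for every deterministic matrix $K$. In particular,
\begin{equation}\label{eq:HW}
|(x^*Kx)^\circ|\prec\|K\|_F .
\end{equation}

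\begin{lemma}\label{lem:tools}
(a) If $A_0,A_1$ are Hermitian and $f\in C^2(\R)$, then
\[
\big|\Tr f(A_1)-\Tr f(A_0)-\Tr f'(A_0)(A_1-A_0)\big|\le\tfrac12\|f''\|_\infty\|A_1-A_0\|_F^2 .
\]
(b) If $f:\R\to\C$ is $\ell$-Lipschitz and $A$ is deterministic, then $g=\Tr Af(H)$ satisfies
\[
|g^\circ|\prec\ell\,\|A\|_F/\sqrt M,\qquad \E|g^\circ|^2\le\kappa\,\ell^2\|A\|_F^2/M .
\]
\end{lemma}

\begin{proof}
This is the usual argument behind Klein's inequality. Let $(\lambda_i,u_i)$ and $(\lambda'_j,u'_j)$ be orthonormal eigenpairs of $A_0$ and $A_1$, and let $p_{ij}=|u_i^*u_j'|^2$. For any $f$,
\[
\|f(A_1)-f(A_0)\|_F^2=\sum_{i,j}p_{ij}|f(\lambda'_j)-f(\lambda_i)|^2 .
\]
The quantity in (a) is $\sum p_{ij}[f(\lambda_j')-f(\lambda_i)-f'(\lambda_i)(\lambda_j'-\lambda_i)]$, so (a) follows from the scalar Taylor formula. The display also shows that an $\ell$-Lipschitz $f$ is $\ell$-Lipschitz for $\|\cdot\|_F$. By \eqref{eq:lin}, $g$ is then a Lipschitz function of $x$ with constant $\kappa\ell\|A\|_F/\sqrt M$, and Gaussian concentration gives (b).
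\end{proof}

For a probability measure $\mu$ on $\R^+$ and $z\in\C^+$, set $s_\mu(z)=\int z(\lambda-z^2)^{-1}d\mu(\lambda)$. This is the Stieltjes transform of the law of $\pm\sqrt\lambda$, with a fair random sign.

\begin{lemma}\label{lem:HS}
If $|s_\mu(z)-s_{\mu'}(z)|\le\varepsilon\,C(z)$ on $\C^+$ and $\phi\in C_c^\infty(\R)$, then $|\int\phi\,d\mu-\int\phi\,d\mu'|\le\kappa\varepsilon$.
\end{lemma}

\begin{proof}
Let $f(u)=\phi(u^2)$ and $\tilde f(u+iv)=\chi(v)\sum_{j\le k}f^{(j)}(u)(iv)^j/j!$, where $\chi$ is a smooth even cutoff equal to $1$ near $0$. The Helffer--Sj\"ostrand formula \cite[Section 5.5]{AGZ} reads
\[
\int\phi\,d\mu=\frac1\pi\Ree\int_{\C^+}(\partial_u+i\partial_v)\tilde f(z)\;s_\mu(z)\,du\,dv .
\]
The function $(\partial_u+i\partial_v)\tilde f$ has compact support and is $\mathcal O(v^k)$. Choose $k$ larger than the exponent in $C(z)$.
\end{proof}

\section{Preliminary results on $W$ and on the estimates $\widehat R_m$}\label{sec:prelim}

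\subsection{Control of the largest singular value}

\begin{lemma}\label{lem:norm}
There is a constant $\alpha$ such that $\mathbb P(\|X\|^2>\alpha)\le2Le^{-M}$.
\end{lemma}

\begin{proof}
Let $K=\lceil N/L\rceil\le\kappa M$. Extend the Hankel matrices $W_m$ to $KL$ columns by using later samples; this can only increase $\|W\|$. Let $\omega=e^{i\pi/L}$. For $0\le q<2L$, define an $M\times K$ matrix $\Xi_q$ and a vector $e_q\in\C^L$ by
\[
\Xi_q(m,b)=\frac1{\sqrt N}\sum_{t=0}^{2L-1}y_{m,bL+t+1}\,\omega^{-qt}\quad(0\le b<K),\qquad e_q=\frac{(\omega^{ql})_{0\le l<L}}{\sqrt{2L}} .
\]
By Fourier inversion, the extended matrix is $\sum_q\Xi_q\otimes e_qe_q^T$. Since $\sum_qe_qe_q^*=I_L$, its norm is at most $\max_q\|\Xi_q\|$.

Fix unit vectors $u\in\C^M$ and $w\in\C^K$. Each sample enters at most two entries of $\Xi_q$, so $u^*\Xi_qw$ is a centered circular Gaussian variable with variance at most $4s_{\max}L/N\le\kappa/M$. The unit sphere of $\C^d$ has a $\frac14$-net with at most $9^{2d}$ points, and $\|\Xi_q\|\le2\max|u^*\Xi_qw|$ when $u,w$ run over such nets. Hence
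\[
\mathbb P(\|\Xi_q\|>2t)\le9^{2(M+K)}e^{-Mt^2/\kappa}\le e^{-M}
\]
if $t$ is a large constant. Sum over $q$ and use $\|X\|^2\le\|W\|^2/s_{\min}$.
\end{proof}

\subsection{Evaluation of $\widehat R_m-R_m$ in the Fourier basis}

The vectors $b_p=a_L(p/L)$, $p\in\Z/L\Z$, form an orthonormal basis of $\C^L$.

\begin{lemma}\label{lem:rows}
We have $\displaystyle\max_{m,p}\sum_q\big|b_p^*(\widehat R_m-R_m)b_q\big|\prec M^{-1/2}$.
\end{lemma}

\begin{proof}
Write $b_p^*\widehat R_mb_q=\frac1N\sum_{s,t=1}^{N+L-1}\overline{y_{m,s}}\,K_{st}\,y_{m,t}$, where
\[
K_{st}=\frac1L\sum_je^{2i\pi[q(s-j)-p(t-j)]/L}.
\]
Here $j$ runs over the integers of $[1,N]$ such that $s-j$ and $t-j$ lie in $[0,L-1]$. They form an interval with at most $L$ elements, which is empty when $|s-t|\ge L$. Let $d$ be the distance between $p$ and $q$ in $\Z/L\Z$. Summing the geometric series gives
\[
|K_{st}|\le\min\Big(1,\frac1{L\sin(\pi d/L)}\Big)\le\frac1{1+d}.
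\]
Therefore $\|K\|_F\le\kappa\sqrt{NL}/(1+d)$, and \eqref{eq:HW} yields
\[
\big|b_p^*(\widehat R_m-R_m)b_q\big|\prec\frac{\sqrt{L/N}}{1+d}.
\]
The sum over $q$ costs only a logarithmic factor.
\end{proof}

Let $D=B^{-1/2}\widehat BB^{-1/2}$, which is the block diagonal part of $XX^*$. The norm of a Hermitian matrix is at most its largest absolute row sum, so
\begin{equation}\label{eq:D}
\|D-I\|\prec M^{-1/2}.
\end{equation}
Consequently the event $\mathcal A=\{\|X\|^2\le\alpha,\ \|D-I\|\le\frac12\}$ has probability at least $1-\exp(-N^\gamma)$ for some $\gamma>0$ and all large $N$. On $\mathcal A$, the matrix $\widehat B$ is invertible, and $\widehat R_{\rm corr}$ has the same nonzero eigenvalues as
\begin{equation}\label{eq:companion}
W^*\widehat B^{-1}W=X^*D^{-1}X .
\end{equation}
So $\hat\mu_N$ and $\bar\mu_N$ are carried by $[0,2\alpha]$ on $\mathcal A$. The laws $\mu_{mp,c_N}$ are carried by a fixed compact set, and Lemma \ref{lem:exist} below shows the same for $\mu_N$. After multiplying $\phi$ by a cutoff, \emph{we may and do assume that $\phi\in C_c^\infty(\R)$}.

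\section{Effect of the estimation of the matrices $R_m$}\label{sec:norm}

In this section we prove item (i). Let $\psi(\lambda)=\lambda\phi'(\lambda)$ and $Y=\psi(XX^*)=X\phi'(X^*X)X^*$.

\medskip\noindent\textbf{Step 1: linearization.}
On $\mathcal A$, by \eqref{eq:companion},
\[
ML\,(\widehat\phi_N-\overline\phi_N)=\Tr\phi(X^*D^{-1}X)-\Tr\phi(X^*X),
\]
since the extra zero eigenvalues cancel. Apply Lemma \ref{lem:tools}(a). The linear term is $\Tr(D^{-1}-I)Y$, and the remainder is at most $\kappa\|X^*(D^{-1}-I)X\|_F^2\le\kappa ML\|D-I\|^2$. As $D^{-1}-I=-(D-I)+(D-I)^2D^{-1}$, we obtain on $\mathcal A$
\[
\Big|\widehat\phi_N-\overline\phi_N+\frac1{ML}\Tr(D-I)Y\Big|\le\kappa\|D-I\|^2\prec\frac1M .
\]
It remains to prove that $|\Tr(D-I)Y|\prec L$. We split $Y=Y^\circ+\E Y$.

\medskip\noindent\textbf{Step 2: the centered part.}
In the Fourier basis,
\[
\Tr(D-I)Y^\circ=\sum_{m,p,q}\big[b_p^*(\widehat R_m-R_m)b_q\big]\big[b_q^*R_m^{-1/2}Y^\circ_{m,m}R_m^{-1/2}b_p\big].
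\]
The matrix $Y$ is the upper left block of $f(H)$ for the Lipschitz function $f(u)=\psi(u^2)$. Lemma \ref{lem:tools}(b), with $A$ of rank one, shows that the second bracket has modulus $\prec M^{-1/2}$, uniformly in $m,p,q$. By Lemma \ref{lem:rows}, the sum has modulus $\prec ML\cdot M^{-1/2}\cdot M^{-1/2}=L$.

\medskip\noindent\textbf{Step 3: the mean part.}
Let $A$ be the block diagonal part of $\E Y$, so that $\|A\|\le\|\psi\|_\infty$. Since $\E XX^*=I$, we have $\Tr(D-I)\E Y=(\Tr AXX^*)^\circ$. Now $\Tr AXX^*=x^*Kx$ for a Hermitian matrix $K$ of size $M(N+L-1)$, and $\|K\|\le\kappa/M$ by \eqref{eq:lin}. Thus $\|K\|_F\le\kappa\sqrt{N/M}\le\kappa\sqrt L$. By \eqref{eq:HW}, $|\Tr(D-I)\E Y|\prec\sqrt L$. This proves (i). \qed

\section{Study of the modified statistic $\overline\phi_N$}\label{sec:bar}

\subsection{Reduction to the expectation}

Apply Lemma \ref{lem:tools}(b) with $f(u)=\phi(u^2)$ and $A=\frac1{ML}\diag(I_{ML},0)$. It gives
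\begin{equation}\label{eq:fluct}
|\overline\phi_N-\E\overline\phi_N|\prec\frac1{M\sqrt L}.
\end{equation}
Item (ii) will therefore follow once we show that $|\E\overline\phi_N-\int\phi\,d\mu_N|\le\kappa/M^2$.

\subsection{The canonical equations as a Dyson equation}

For an $n\times n$ matrix $Y$, define $\eta(Y)=\int HYH\,d\mathbb P$, with $Y$ held fixed in the integral. This linear map commutes with adjoints, preserves positivity, and satisfies $\tr A\eta(Y)=\tr\eta(A)Y$. Let $Y_1$ and $Y_2$ be the diagonal blocks of $Y$, of sizes $ML$ and $N$. The blocks $W_m$ are independent and circular, and
\begin{equation}\label{eq:cov}
\E\big[(W_m)_{l,j}\overline{(W_m)_{l',j'}}\big]=\tfrac1N\,r_m(l-l'+j-j').
\end{equation}
It follows that
\begin{equation}\label{eq:eta}
\begin{aligned}
\eta(Y)&=\diag\big(\E[XY_2X^*],\ \E[X^*Y_1X]\big)\\
&=\diag\Big(B^{-1/2}\Psi(Y_2^T)B^{-1/2},\ c_N\overline\Psi\big(B^{-1/2}Y_1B^{-1/2}\big)^T\Big).
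\end{aligned}
\end{equation}
In particular $\E H^2=\eta(I)\le\sigma^2I$, where $\sigma^2=\max(1,\sup_Nc_Ns_{\max}/s_{\min})$. We have $|u^*HYHw|\le\|Y\|\|Hu\|\|Hw\|$ and $|\tr A^*HYH|\le\|HA\|_2\|YH\|_2$. Taking expectations and using the Cauchy--Schwarz inequality, we get
\[
\|\eta(Y)\|\le\sigma^2\|Y\|,\qquad\|\eta(Y)\|_2\le\sigma^2\|Y\|_2 .
\]
By \eqref{eq:eta}, the system \eqref{eq:canon} at the point $z^2$ says exactly that
\begin{equation}\label{eq:F}
F(z)=z\,\diag\big(T(z^2),\widetilde T(z^2)\big)
\end{equation}
solves the Dyson equation
\begin{equation}\label{eq:dyson}
-F(z)^{-1}=zI+\eta(F(z)).
\end{equation}
We will use the following elementary fact about a square matrix $\Omega$ with $\Imm\Omega\ge vI$:
\begin{equation}\label{eq:inv}
\|\Omega^{-1}\|\le1/v,\qquad\Imm(-\Omega^{-1})=\Omega^{-1}(\Imm\Omega)(\Omega^{-1})^* .
\end{equation}
The next lemma is well known \cite{HRS,AEK}; a proof is included in Appendix \ref{app:exist}.

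\begin{lemma}\label{lem:exist}
Equation \eqref{eq:dyson} has an analytic solution on $\C^+$ with $\Imm F\ge0$ and $\|F\|\le1/v$. It is of the form \eqref{eq:F} with $T\in\mathcal S_{ML}(\R^+)$ and $\widetilde T\in\mathcal S_N(\R^+)$, and the two associated measures are carried by $[0,4\sigma^2]$.
\end{lemma}

From now on $F$ denotes this solution. The matrices $F$, $F^{-1}$ and $F'=dF/dz$ have norm at most $C(z)$. Multiplying \eqref{eq:dyson} by $F$ and taking the trace of each diagonal block gives
\[
ML+z\Tr F_1=-\E\Tr XF_2X^*F_1=N+z\Tr F_2 .
\]
Since $\Tr F_1=ML\,s_{\mu_N}(z)$, we deduce that
\begin{equation}\label{eq:trF}
\Tr F(z)=2ML\,s_{\mu_N}(z)+\frac{ML-N}z .
\end{equation}

\subsection{A stability inequality}

\begin{proposition}\label{prop:stab}
Let $z\in\C^+$, and let $G$ be an $n\times n$ matrix with $\Imm G\ge0$ and $\|G\|\le1/v$. Define its residual by $\Delta=I+(zI+\eta(G))G$. Then
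\begin{align}
\|G-F\|_2&\le C(z)\,\|\Delta\|_2,\label{eq:stab1}\\
\big|\tr(G-F)+\tr(\Delta F^{-1}F')\big|&\le C(z)\,\|\Delta\|_2^2.\label{eq:stab2}
\end{align}
\end{proposition}

\begin{proof}
Put $\Gamma=G-F$ and
\[
P=-(zI+\eta(G))^{-1},\quad U=vI+\eta(\Imm G),\quad V=\Imm F,\quad Z=U^{-1}\eta(\Gamma),\quad\delta=\eta(G-P).
\]
Since $U\ge vI$, all these matrices have norm at most $C(z)$. From the definitions, \eqref{eq:dyson} and \eqref{eq:inv},
\begin{equation}\label{eq:P}
P-G=P\Delta,\qquad\Imm P=PUP^*,\qquad P-F=P\eta(\Gamma)F=PUZF .
\end{equation}
The first identity gives $\|\delta\|_2\le C(z)\|\Delta\|_2$. Apply $\eta$ to the other two, and apply \eqref{eq:inv} to \eqref{eq:dyson}. We find
\begin{equation}\label{eq:three}
\eta(PUP^*)=U-vI-\Imm\delta,\qquad\eta(PUZF)=UZ-\delta,\qquad F\eta(V)F^*=V-vFF^* .
\end{equation}
Now consider the random matrix $\Theta=P^*HZ-ZFH$. Because $U$ and $V$ are positive semidefinite,
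\[
0\le\E\tr(\Theta^*U\Theta V)=\tr\big(Z^*\eta(PUP^*)ZV\big)-2\Ree\tr\big(Z^*\eta(PUZF)V\big)+\tr\big(Z^*UZ\,F\eta(V)F^*\big).
\]
Substitute \eqref{eq:three}. The term $\tr(Z^*UZV)$ appears with coefficients $1$, $-2$ and $1$, so it cancels. What is left is
\[
v\tr(Z^*ZV)+v\tr(F^*Z^*UZF)\le2\Ree\tr(Z^*\delta V)-\tr\big(Z^*(\Imm\delta)ZV\big).
\]
The left side is at least $v^2\|ZF\|_2^2$. The right side is at most
\[
\|V\|\,(2+\|Z\|)\,\|Z\|_2\|\delta\|_2\le C(z)\,\|ZF\|_2\|\Delta\|_2,
\]
where we used $\|Z\|_2\le\|F^{-1}\|\|ZF\|_2$. Hence $\|ZF\|_2\le C(z)\|\Delta\|_2$. By \eqref{eq:P}, $\Gamma=PUZF-P\Delta$, and \eqref{eq:stab1} follows.

For \eqref{eq:stab2}, insert $G=F+\Gamma$ and $zI+\eta(G)=-F^{-1}+\eta(\Gamma)$ in the residual:
\[
\Delta=-F^{-1}\Gamma+\eta(\Gamma)F+\eta(\Gamma)\Gamma .
\]
Differentiating \eqref{eq:dyson} gives $F^{-1}F'F^{-1}-\eta(F')=I$. Multiply the last display on the right by $F^{-1}F'$, take the trace, and use $\tr\eta(\Gamma)F'=\tr\Gamma\eta(F')$. We obtain
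\[
\tr(\Delta F^{-1}F')=-\tr\Gamma+\tr\big(\eta(\Gamma)\Gamma F^{-1}F'\big).
\]
The last term is at most $C(z)\|\Gamma\|_2^2$ in modulus, and \eqref{eq:stab1} concludes the proof.
\end{proof}

This also settles uniqueness for \eqref{eq:canon}. Any solution in $\mathcal S_{ML}(\R^+)\times\mathcal S_N(\R^+)$ defines, through \eqref{eq:F}, the Stieltjes transform $G$ of a symmetric positive matrix measure of mass $I$. Its residual vanishes when $z^2\in\C^+$, so $G=F$ there by \eqref{eq:stab1}.

\subsection{Evaluation of $\E\overline\phi_N$}\label{sec:mean}

Let $Q=(H-zI)^{-1}$. We apply Proposition \ref{prop:stab} to $G=\E Q$, which satisfies its hypotheses.

\begin{lemma}\label{lem:res}
The residual of $\E Q$ satisfies $|\tr A\Delta|\le\kappa\|A\|/(M^2v^4)$ for every deterministic matrix $A$.
\end{lemma}

\begin{proof}
Write $H=\sum_i\xi_iH_i$ with independent real standard Gaussian variables $\xi_i$ and deterministic Hermitian $H_i$. Then $\eta(Y)=\sum_iH_iYH_i$ and $\partial Q/\partial\xi_i=-QH_iQ$. Gaussian integration by parts gives $I+z\E Q=\E[HQ]=-\E[\eta(Q)Q]$, that is,
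\[
\Delta=-\E[\eta(Q^\circ)Q^\circ].
\]
Let $J_K^{(a)}$ be the $K\times K$ matrix whose $(i,j)$ entry is $1$ if $i-j=a$ and $0$ otherwise. For $|a|<L$ and $k\in\Z$, define the $n\times n$ matrices
\[
\Lambda_{a,k}=\diag\Big(\big(r_m(k)R_m^{-1/2}J_L^{(a)}R_m^{-1/2}\big)_{m\le M},\,0_N\Big),\qquad\widetilde\Lambda_{a,k}=\diag\big(0_{ML},J_N^{(a-k)}\big).
\]
Grouping the terms of \eqref{eq:cov} according to $a=l-l'$ and $k=a+j-j'$, we get
\[
\eta(Y)=\frac1N\sum_{|a|<L}\sum_{k\in\Z}\Big[\Tr(\widetilde\Lambda_{a,k}Y)\,\Lambda_{a,k}+\Tr(\Lambda_{a,k}Y)\,\widetilde\Lambda_{a,k}\Big].
\]
Thus $-\Tr A\Delta$ is $1/N$ times a sum of terms $\E[\Tr(\widetilde\Lambda_{a,k}Q^\circ)\Tr(A\Lambda_{a,k}Q^\circ)]$ and of the same terms with $\Lambda$ and $\widetilde\Lambda$ exchanged. The function $u\mapsto(u-z)^{-1}$ is $v^{-2}$-Lipschitz. By the Cauchy--Schwarz inequality and Lemma \ref{lem:tools}(b),
\[
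|\Tr A\Delta|\le\frac{\kappa\|A\|}{Mv^4}\cdot\frac1N\sum_{|a|<L}\sum_{k}\|\Lambda_{a,k}\|_F\|\widetilde\Lambda_{a,k}\|_F .
\]
Finally $\|\widetilde\Lambda_{a,k}\|_F\le\sqrt N$, and $\sum_k\|\Lambda_{a,k}\|_F\le\kappa\sqrt{ML}\le\kappa\sqrt N$ by Assumption \ref{as:4}. The right side is therefore at most $\kappa\|A\|L/(Mv^4)$. Divide by $n\ge ML$.
\end{proof}

The choice $A=F^{-1}F'$ gives $|\tr\Delta F^{-1}F'|\le C(z)/M^2$. The choice $A=\Delta^*$ gives $\|\Delta\|_2^2\le C(z)/M^2$, because $\|\Delta\|\le C(z)$. By \eqref{eq:stab2},
\[
|\tr(\E Q-F)|\le\frac{C(z)}{M^2}\qquad\text{for all }z\in\C^+ .
\]
The nonzero eigenvalues of $H$ are the nonzero singular values of $X$ and their opposites, so $\Tr\E Q=2ML\,s_{\E\bar\mu_N}(z)+(ML-N)/z$. Comparing with \eqref{eq:trF}, we get $|s_{\E\bar\mu_N}-s_{\mu_N}|\le C(z)/M^2$. Lemma \ref{lem:HS} now gives $|\E\overline\phi_N-\int\phi\,d\mu_N|\le\kappa/M^2$. With \eqref{eq:fluct}, this proves (ii). \qed

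\section{Comparison with the Marchenko--Pastur distribution}\label{sec:mp}

\subsection{The residual of the Marchenko--Pastur solution}

Let $\mathcal E=\overline\Psi(B^{-1})-I_N$. It is the Toeplitz matrix with symbol $\frac1M\sum_m\epsilon_m(\nu)$, where
\[
\epsilon_m(\nu)=\mathcal S_m(\nu)\,a_L(\nu)^*R_m^{-1}a_L(\nu)-1 .
\]
By \eqref{eq:eta}, $c_N\Tr(I+\mathcal E)=\E\Tr X^*X=ML$, and therefore $\Tr\mathcal E=0$.

\begin{lemma}\label{lem:eps}
We have $\sup_{m,\nu}|\epsilon_m(\nu)|\le\kappa L^{-\min(\gamma_0,1)}$. Hence $\|\mathcal E\|\le\kappa L^{-\min(\gamma_0,1)}$.
\end{lemma}

The proof, which is a direct computation, is in Appendix \ref{app:eps}.

Write $c=c_N$. Let $u=s_\mu$ for $\mu=\mu_{mp,c}$, and let $\tilde u=cu-(1-c)/z$. Then $\tilde u=s_{\tilde\mu}$ for the probability measure $\tilde\mu=c\mu_{mp,c}+(1-c)\delta_0$. The Stieltjes transform $t(\zeta)$ of $\mu_{mp,c}$ satisfies $c\zeta t^2+(\zeta+c-1)t+1=0$ (see \cite{PS}). Since $u(z)=zt(z^2)$, this becomes
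\[
1+(z+\tilde u)u=0,\qquad1+(z+cu)\tilde u=0 .
\]
The matrix $F_0=\diag(uI_{ML},\tilde uI_N)$ satisfies the hypotheses of Proposition \ref{prop:stab}, and $F_0^{-1}$ and $F_0'$ have norm at most $C(z)$. By \eqref{eq:eta}, $\eta(F_0)=\diag\big(\tilde uI,\,cu(I+\mathcal E^T)\big)$. So the residual of $F_0$ is
\[
\Delta_0=\diag\big(0,\ cu\tilde u\,\mathcal E^T\big),\qquad\|\Delta_0\|_2\le C(z)\|\mathcal E\| .
\]

\subsection{End of the proof of Theorem \ref{thm:main}}

By \eqref{eq:stab1}, $\|F-F_0\|_2\le C(z)\|\mathcal E\|$ on $\C^+$. Cauchy's formula on the circle of center $z$ and radius $v/2$ gives a bound of the same form for $\|F'-F_0'\|_2$. Hence
\[
\|F^{-1}F'-F_0^{-1}F_0'\|_2=\|F^{-1}(F'-F_0')+F^{-1}(F_0-F)F_0^{-1}F_0'\|_2\le C(z)\|\mathcal E\| .
\]
The two diagonal blocks of $F_0^{-1}F_0'$ are scalar and $\Tr\mathcal E=0$, so $\tr(\Delta_0F_0^{-1}F_0')=0$. It follows that $|\tr(\Delta_0F^{-1}F')|\le C(z)\|\mathcal E\|^2$, and \eqref{eq:stab2} gives
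\[
|\tr(F_0-F)|\le C(z)\|\mathcal E\|^2 .
\]
Since $\Tr F_0=2ML\,u+(ML-N)/z$, \eqref{eq:trF} turns this into $|u-s_{\mu_N}|\le C(z)\|\mathcal E\|^2$. Lemmas \ref{lem:HS} and \ref{lem:eps} now prove (iii).

Finally, take $\epsilon<1-\beta$, so that $N^\epsilon/M\to0$. Items (i)--(iii) and the Borel--Cantelli lemma show that $\widehat\phi_N\to\int\phi\,d\mu_{mp,c_\star}$ almost surely for each $\phi\in C_c^\infty(\R)$. Using a countable uniformly dense family of such functions, we obtain almost sure vague convergence of $\hat\mu_N$. The limit is a probability measure, so the convergence is weak. \qed

\appendix

\section{Proof of Lemma \ref{lem:exist}}\label{app:exist}

Define $F^{(0)}=0$ and $F^{(k+1)}(z)=-(zI+\eta(F^{(k)}(z)))^{-1}$. By \eqref{eq:inv} and induction, these functions are analytic on $\C^+$, with nonnegative imaginary part and norm at most $1/v$.

If $|z|>2\sigma$, the map $Y\mapsto-(zI+\eta(Y))^{-1}$ sends the ball $\{\|Y\|\le1/\sigma\}$ into itself. Its Lipschitz constant there is at most $\sigma^2/(|z|-\sigma)^2<1$. So the $F^{(k)}$ are also analytic and uniformly bounded on $\{|z|>2\sigma\}$, and they converge there. They are odd on this set and Hermitian at its real points.

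By Vitali's theorem, the $F^{(k)}$ converge on the connected set $\C^+\cup\{|z|>2\sigma\}$ to an analytic function $F$. This function solves \eqref{eq:dyson}, is block diagonal by \eqref{eq:eta}, and satisfies $zF(z)\to-I$ at infinity. Since $\Imm F\ge0$ on $\C^+$, the Nevanlinna representation theorem, applied to the quadratic forms of $F$, shows that $F$ is the Stieltjes transform of a positive matrix measure of mass $I$. This measure is carried by $[-2\sigma,2\sigma]$, by Stieltjes inversion, and it is symmetric because $F$ is odd. Its image under $\lambda\mapsto\lambda^2$ gives the representation \eqref{eq:F}. \qed

\section{Proof of Lemma \ref{lem:eps}}\label{app:eps}

Fix $m$ and $\nu$. Write $R=R_m$, $r=r_m$, $a=a_L(\nu)$, $s=\mathcal S_m(\nu)=\sum_kr(k)e^{-2i\pi k\nu}$, and $w=(R-sI)a$. The identity
\[
s^2R^{-1}-sI=(R-sI)R^{-1}(R-sI)-(R-sI)
\]
gives
\begin{equation}\label{eq:epsid}
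s\,\epsilon_m(\nu)=w^*R^{-1}w-a^*w .
\end{equation}
For $1\le l\le L$, we have $w_l=-a_l\sum_{k:\,l-k\notin[1,L]}r(k)e^{-2i\pi k\nu}$. Thus $|w_l|\le L^{-1/2}\rho_l$, where $\rho_l=\sum_{k:\,l-k\notin[1,L]}|r(k)|\le\kappa$. A given $k$ occurs in $\rho_l$ for exactly $\min(|k|,L)$ values of $l$. With $\theta=\min(\gamma_0,1)$, Assumption \ref{as:5} yields
\[
\frac1L\sum_{l=1}^L\rho_l=\sum_k|r(k)|\min\Big(\frac{|k|}L,1\Big)\le L^{-\theta}\sum_k|k|^\theta|r(k)|\le\kappa L^{-\theta}.
\]
Consequently $|a^*w|\le\kappa L^{-\theta}$ and $\|w\|^2\le\frac1L\sum_l\rho_l^2\le\kappa L^{-\theta}$. Since $R\ge s_{\min}I$ and $s\ge s_{\min}$, \eqref{eq:epsid} gives the bound on $\epsilon_m$. The norm of a Toeplitz matrix is at most the supremum of the modulus of its symbol, which gives the bound on $\|\mathcal E\|$. \qed

\end{document}
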